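# Top-m likelihood inference for time series extremes: all m, GEV margins, and optimal blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We modify the likelihood of the $m$ largest values per block so that it remains valid under serial dependence, without estimating any cluster parameter. We prove asymptotic normality for every $m$, in the Fréchet model and in the three-parameter GEV model with $\gamma>-1/2$, for a general class of overlapping block designs. In one version the limiting covariance does not depend on the serial dependence. We identify an optimal design, which strictly improves on sliding blocks at the same bias, and prove a matching lower bound.

## 1. Previous results and what is new

Bücher and Haufs [BH] fit the independence likelihood to the two largest observations in blocks of length $r$ of a stationary series of length $n$. They show that this is inconsistent in general. Their main result (Theorems 4.7 and 4.9, Corollary 4.10) is asymptotic normality of a corrected estimator. It has these restrictions:

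- It covers only $m=2$ and the two-parameter Fréchet model.
- It needs a joint limit law for the top two values, described by a function $\rho$, and an auxiliary estimator of $\rho(0)$ with error $o_P(\sqrt{r/n})$.
- Its covariance depends on $\rho$, and its scale variance can exceed that of the estimator using maxima alone (their Remark 4.11).

They leave open $m\ge3$, the GEV model, and the validity of their bootstrap confidence intervals. We know of no stronger result for $m\ge2$.

For $m=1$, the Fréchet likelihood was treated for disjoint and sliding blocks in [BS1, BS2]. The GEV likelihood was treated in [DF] for i.i.d. data and in [CPR] for time series. Oorschot and Zhou [OZ] use all subsets of an i.i.d. heavy-tailed sample as blocks, and leave dependence and $\gamma\le0$ open.

We prove the following.

1. **All $m$ and GEV margins** (Theorem 1). No auxiliary estimator is needed, and closed-form confidence regions are valid. Strong mixing and convergence of the maxima suffice if the blocks are long enough (Proposition 4).
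2. **Dependence-free, smaller covariance** (Theorem 2). With sliding blocks and $m=2$, we attain under dependence the covariance that [BH] obtain for i.i.d. data. A different design gives a strictly smaller covariance with the same bias.
3. **Optimality** (Theorem 3). No regular estimator with that bias functional has smaller covariance, even for i.i.d. data.

The asymptotic variances in the Fréchet model with shape 1 are:

| Estimator | Values valid for | Shape | Scale |
|---|---|---|---|
| Disjoint maxima [BS1] | time series | 0.608 | 1.109 |
| Sliding maxima [BS2] | time series | 0.495 | 0.958 |
| All block maxima [OZ] | i.i.d. data | 0.393 | 0.748 |
| Sliding top-two [BH] | i.i.d. data | 0.304 | 0.774 |
| **This paper, $m=2$** | **time series** | **0.257** | **0.735** |

Our estimator uses the time stamps of the large observations and a subdivision of the blocks. Our second-order condition has a different form from that of [BH]; we verify it for both families for which they verify theirs. At $m=2$ the matrix comparison is with their i.i.d. covariance, and we do not claim it for each of their $\rho$-dependent matrices.

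The top-$m$ likelihood is due to Weissman [W] and Smith [Sm], and its combination with declustering to Tawn [T]. Averaging over all subsets goes back to Segers; see [OZ]. We borrow the local concavity argument from [DF] and the martingale method from survival analysis.

## 2. The estimator and the results

### Models

Write the fitted distribution function as $\exp(-\Lambda_\theta)$ and put $\lambda_\theta=-\Lambda_\theta'$. We treat two models together.

- **GEV:** $\theta=(\gamma,\mu,\sigma)$, $\Lambda_\theta(x)=(1+\gamma(x-\mu)/\sigma)_+^{-1/\gamma}$, and $\theta_0=(\gamma_0,0,1)$ with $\gamma_0>-1/2$. Put $a_0=\max(0,-\gamma_0)$.
- **Fréchet:** $\theta=(\alpha,\sigma)$, $\Lambda_\theta(x)=(x/\sigma)_+^{-\alpha}$, and $\theta_0=(\alpha_0,1)$. Put $a_0=0$.

Let $(\xi_t)$ be strictly stationary with a continuous marginal distribution. Its law may depend on $n$. Our estimator is equivariant, so we standardize the data by constants $\mu_n,\sigma_n$, with $\mu_n=0$ in the Fréchet model. In the original units, $\hat\theta-\theta_0$ thus means $(\hat\gamma-\gamma_0,(\hat\mu-\mu_n)/\sigma_n,\hat\sigma/\sigma_n-1)$ or $(\hat\alpha-\alpha_0,\hat\sigma/\sigma_n-1)$.

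The *level* of a standardized value $x$ is $\Lambda_{\theta_0}(x)\in[0,\infty]$, so large values have small levels. For $0<\tau<\infty$, let $Q(\tau)$ be the value with level $\tau$, and let $s(\tau)=\partial_\theta\log\lambda_\theta(Q(\tau))|_{\theta_0}$. In the two models, respectively,

$$
s^\top=\Big(\tfrac{(1+\gamma_0)(\tau^{\gamma_0}-1)-\gamma_0\log\tau}{\gamma_0^2},\ (1+\gamma_0)\tau^{\gamma_0},\ \tfrac{1-(1+\gamma_0)\tau^{\gamma_0}}{\gamma_0}\Big),
\qquad s^\top=\Big(\tfrac{1+\log\tau}{\alpha_0},\ \alpha_0\Big), \tag{1}
$$

with limits taken at $\gamma_0=0$. The components of $s$ are linearly independent.

### Blocks and likelihood

Fix $m\ge1$. Cut the sample into $K=\lfloor n/(\ell+g)\rfloor$ *cells* of $\ell$ consecutive observations, separated by gaps of $g\ge0$ observations. Let $Y_i$ be the maximum of cell $i$.

A *block* is a set $S$ of $b\ge m$ cells, so it contains $r=b\ell$ observations. The integers $\ell,g,b$ may depend on $n$. We assume $g=o(\ell)$, $r\to\infty$ and $k:=K/b\to\infty$. Then $k\sim n/r$.

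A *design* $\mathcal D$ is a deterministic family of blocks, and $\operatorname{avg}_S$ denotes the average over it. The main examples are:

- the *disjoint* design of $\lfloor k\rfloor$ successive blocks;
- the *sliding* design of all runs of $b$ consecutive cells;
- the *complete* design of all sets of $b$ cells.

The estimator has two versions. In **version R** (raw), the *points* of a cell are all its observations. In **version C** (cell maxima), the only point of cell $i$ is $Y_i$.

Let $x_{S,1}\ge\dots\ge x_{S,m}$ be the $m$ largest points of block $S$, with ties ordered by time. Put $d_{S,j}=0$ if an earlier point of this list lies in the same cell as $x_{S,j}$, and $d_{S,j}=1$ otherwise. Define

$$
L_n(\theta)=\operatorname{avg}_S\bigg[\sum_{j=1}^m d_{S,j}\Big\{\log\lambda_\theta(x_{S,j})+\frac{\Lambda_\theta(x_{S,m})-\Lambda_\theta(x_{S,j})}{b}\Big\}-\Lambda_\theta(x_{S,m})\bigg]. \tag{2}
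$$

Set $L_n(\theta)=-\infty$ if some $x_{S,j}$ is outside the interior of the support. Without the factors $d_{S,j}$ and the $1/b$ term, version R is the classical likelihood, which is the one used in [BH].

Let $c_i$ be $k$ times the fraction of blocks in which cell $i$ contributes to the top $m$.

The complete design requires no enumeration in version C. The $j$th largest cell maximum $Y_{(j)}$ has weight
$$c_{(j)}=\sum_{l<m}\binom{j-1}{l}\binom{K-j}{b-1-l}\Big/\binom{K-1}{b-1}.$$
With $R_j=(K-j+1)c_{(j)}/K$ and $R_{K+1}=0$,
$$L_n(\theta)=\sum_{j:\,c_{(j)}>0}\big\{k^{-1}c_{(j)}\log\lambda_\theta(Y_{(j)})-(R_j-R_{j+1})\Lambda_\theta(Y_{(j)})\big\}.$$

### Assumptions

Let $\pi_i$ be the fraction of blocks containing cell $i$, and $\pi_{il}$ the fraction containing both $i$ and $l$. Note that $\sum_i\pi_i=b$.

**(D)** $\max_i k\pi_i\to1$ and $\log|\mathcal D|=o(\log^2k)$.

The disjoint design always satisfies (D). The sliding design does if $\log b=o(\log^2k)$, and the complete design does if $b=o(\log k)$.

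**(M)** In terms of the usual mixing coefficients, one of the following holds:

- (Mβ) $K\beta_{\rm mix}(g+1)\to0$;
- (Mα) version C is used, and $Kk^\omega\alpha_{\rm mix}(g+1)\to0$ for some $\omega>2a_0$.

Next put $t_n=1/(k\log k)$, $T_n=\log^2k$, and
$$A_n(\tau)=-b\log P(Y_1\le Q(\tau)),\qquad B_n(\tau)=\sqrt k\,\{A_n(\tau)-\tau\}.$$

**(B)** $B_n\to B$ locally uniformly on $(0,\infty)$, and $|B_n(\tau)|\le C\tau q(\tau)$ on $[t_n,T_n]$. Here $q(\tau)=\tau^{-a}+\tau^p$ for some $a\in(a_0,1/2)$ and $p\ge1$. In the GEV model we enlarge $p$ so that $p\ge\gamma_0$.

Condition (B) concerns maxima only.

Let $P^*,E^*$ refer to *independent* cells, each with the law of the first cell. Define
$$W_i(\tau)=k\operatorname{avg}_S\mathbf 1\{i\in S,\text{ and }S\setminus\{i\}\text{ has fewer than }m\text{ points of level}<\tau\},$$
$$u_n(\tau)=P^*(b-1\text{ cells have fewer than }m\text{ points of level}<\tau),\qquad h_n(\tau)=\frac1K\sum_iE^*W_i(\tau)^2 .$$

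**(L)** $b\to b_\infty\le\infty$, and $u_n\to u$, $h_n\to h$ pointwise.

The functions $u_n,h_n$ are bounded and monotone. By Helly's theorem, every subsequence has a further subsequence on which (L) holds.

Put $w(\tau)=e^{-\tau/b_\infty}u(\tau)$, $v(\tau)=e^{-\tau/b_\infty}h(\tau)$, and
$$I=\int_0^\infty w\,ss^\top d\tau,\qquad J=\int_0^\infty v\,ss^\top d\tau,\qquad \Delta=\int_0^\infty w\,s\,dB .$$
The last integral is defined by parts, as $\int D\,d(-w)$ with $D(\tau)=s(\tau)B(\tau)-\int_0^\tau Bs'$.

### Results

**Theorem 1.** Assume (D), (M), (B), (L), and fix $\eta\in(a,1/2)$. With probability tending to one, $L_n$ is strictly concave on $\{|\theta-\theta_0|\le k^{-\eta}\}$ and has a unique maximizer $\hat\theta$ there, which is interior. In the Fréchet model it is the unique global maximizer. Moreover,
$$\sqrt k\,(\hat\theta-\theta_0)\Rightarrow N(I^{-1}\Delta,\ \Sigma),\qquad \Sigma=I^{-1}JI^{-1}.$$
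For $c_i>0$ let $\hat s_i=\partial_\theta\log\lambda_\theta(Y_i)|_{\hat\theta}$. Then, in probability,
$$\hat I=\frac1k\sum_i c_i\hat s_i\hat s_i^\top\to I,\qquad \hat J=\frac1k\sum_i c_i^2\hat s_i\hat s_i^\top\to J.$$
If $B=0$, then even without (L),
$$k(\hat\theta-\theta_0)^\top\hat I\hat J^{-1}\hat I(\hat\theta-\theta_0)\Rightarrow\chi^2_{\dim\theta}.$$

The last statistic has the same form in the original units, so it yields confidence regions. As in [DF], the GEV statement concerns a local maximizer.

Let $\Sigma_*$ be the value of $\Sigma$ when $h=u^2$. Let $I_{\max}=\int_0^\infty e^{-\tau}ss^\top d\tau$, the Fisher information of one block maximum. The symbols $\preceq,\prec$ denote the Loewner order.

**Theorem 2.** Assume (D), (M), (B).

**(a)** Under (L), $I$ and $\Delta$ do not depend on the design, and
$$\Sigma_*\preceq\Sigma\preceq I^{-1}\preceq I_{\max}^{-1}.$$
The disjoint design has $\Sigma=I^{-1}$. The complete design has $\Sigma=\Sigma_*$.

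**(b)** In version C with $b\to b_\infty$, (L) holds for the three designs. Here
$$u(\tau)=P\{\mathrm{Bin}(b_\infty-1,1-e^{-\tau/b_\infty})<m\},$$
read as $P\{\mathrm{Poisson}(\tau)<m\}$ if $b_\infty=\infty$. The three covariances depend only on $(\theta_0,m,b_\infty)$. If $b_\infty>m$, then
$$\Sigma_*\prec\Sigma_{\rm sliding}\prec\Sigma_{\rm disjoint}.$$
For $b_\infty=\infty$, all three tend to $0$ as $m\to\infty$.

**(c)** Take version C, the Fréchet model, $m=2$ and $b_\infty=\infty$. Then $\Sigma_{\rm disjoint}$ and $\Sigma_{\rm sliding}$ are the matrices that [BH] obtain for i.i.d. data, and
$$\Sigma_*\approx\begin{pmatrix}0.257\,\alpha_0^2&-0.347\\-0.347&0.735/\alpha_0^2\end{pmatrix}.$$
In the i.i.d. setting of [BH, Theorem 5.2], our asymptotic bias is theirs with the term in $\lambda_1=\lim\sqrt k/r$ deleted.

Variance can always be traded for bias by changing $r$ or $m$, so a lower bound must fix the bias. Take version C with $b_\infty=\infty$. For $\phi\in C_c(0,\infty)$, let $P_{n,\phi}$ be the law of an i.i.d. sample whose distribution function satisfies
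$$-r\log F(Q(\tau))=\tau+k^{-1/2}\int_0^\tau\phi .$$
By Theorem 1, our estimators have asymptotic bias $I^{-1}\int ws\phi$ under $P_{n,\phi}$.

**Theorem 3.** Let $\tilde\theta$ be any estimator based on the whole sample. Suppose that, under every $P_{n,\phi}$, $\sqrt k(\tilde\theta-\theta_0)-I^{-1}\int ws\phi$ converges to the same law $\mathcal L$. Then $\mathcal L$ is the convolution of $N(0,\Sigma_*)$ with a probability measure.

**Proposition 4.** Conditions (M) and (B) hold in the following cases.

**(a)** The series is strongly mixing, and its maximum over $r$ observations, suitably normalized, converges to $\exp(-\Lambda_{\theta_0})$. We use these normalizing constants, version C, $g=\lfloor\sqrt\ell\rfloor$, $b\le k$, and $\ell\ge\ell_0(k)$ for a function $\ell_0$ depending on the series. Then $B=0$.

**(b)** The data are i.i.d., $g=0$, and $b$ is arbitrary. In the Fréchet model, assume the hypotheses of [BH, Theorem 5.2] *without* the restriction $\sqrt k/r\to\lambda_1<\infty$. In the GEV model, assume the second-order and block-size conditions of [DF]. Both are recalled in Section 5.

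**(c)** The series is the 1-dependent process of [BH, Example 4.12], which realizes every $\rho$, and $g=1$. Either $b$ is fixed and $\sqrt k/r\to\lambda_1<\infty$, as in [BH], or $b$ is arbitrary and $\sqrt k/\ell\to0$.

Part (a) needs neither moment conditions nor a limit law for lower order statistics.

## 3. Proof of Theorem 1

Throughout, $n$ is large and $C$ is a generic constant. By (D), $W_i,c_i\le k\pi_i\le2$. By (1), $|s|+\tau|s'|\le Cq$. Put
$$q_n=\max_{[t_n,T_n]}q=k^{a+o(1)}.$$
Condition (B) then gives $A_n(\tau)/\tau\to1$ uniformly on $[t_n,T_n]$.

### 3.1 Derivatives

**Lemma 5.** There is $c>0$ such that, if $|\theta-\theta_0|\le c/q(\tau)$, then $x=Q(\tau)$ lies in the interior of the support and, for $j=1,2,3$,
$$|\partial_\theta^j\log\lambda_\theta(x)|\le Cq(\tau)^j,\qquad|\partial_\theta^j\Lambda_\theta(x)|\le C\tau q(\tau)^j .$$

*Proof.* Consider complex $\theta$ with $|\theta-\theta_0|\le3c/q(\tau)$. By Cauchy's estimates, it suffices to show that $\log\Lambda_\theta(x)-\log\tau$ and $\log\lambda_\theta(x)-\log\lambda_{\theta_0}(x)$ are holomorphic there and bounded uniformly in $\tau$.

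In the Fréchet model this follows from $\log\Lambda_\theta(x)=(\alpha/\alpha_0)\log\tau+\alpha\log\sigma$ and $\lambda_\theta=\alpha\Lambda_\theta/x$.

In the GEV model put $z=(x-\mu)/\sigma$, and note that $1+\tau^{\gamma_0}+\log^2\tau\le Cq$.

If $\gamma_0\ne0$, write $1+\gamma z=\tau^{-\gamma_0}(1+y)$. For small $c$,
$$|y|=\tau^{\gamma_0}|\gamma z-\gamma_0x|\le C|\theta-\theta_0|(1+\tau^{\gamma_0})\le\tfrac12 .$$
Hence $\log\Lambda_\theta(x)-\log\tau=(\gamma_0/\gamma-1)\log\tau-\gamma^{-1}\log(1+y)$ is holomorphic and bounded.

If $\gamma_0=0$, then $x=-\log\tau$ and $|\gamma z|\le1/2$. Hence $\log\Lambda_\theta(x)-\log\tau=x-z+O(|\gamma||z|^2)$ is holomorphic and bounded.

In both cases, conclude using $\log\lambda_\theta=(1+\gamma)\log\Lambda_\theta-\log\sigma$. ∎

Differentiate the identity $\frac d{d\tau}\Lambda_\theta(Q(\tau))=(\lambda_\theta/\lambda_{\theta_0})(Q(\tau))$ in $\theta$. Since $\tau q^2\to0$ as $\tau\to0$, Lemma 5 gives, at $\theta_0$,

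$$
\partial_\theta\Lambda_\theta(Q(\tau))=\int_0^\tau s,\qquad
\partial^2_\theta\Lambda_\theta(Q(\tau))=\int_0^\tau\{\partial_\theta^2\log\lambda_\theta(Q)+ss^\top\}. \tag{3}
$$

### 3.2 Mixing and the range of the data

Under (Mβ), the joint law of the cells is within total variation distance $K\beta_{\rm mix}(g+1)\to0$ of the product law. In that case we may assume the cells independent, and we set $\bar\alpha=0$. Under (Mα) we set $\bar\alpha=\alpha_{\rm mix}(g+1)$. In both cases $K\bar\alpha\to0$, and the following holds.

**(TV)** If each of $N$ cells is replaced by a function of it with at most $d$ values, the resulting joint law is within total variation distance $Nd\bar\alpha$ of the product law.

Indeed, if $X$ is such a function and $\mathcal F$ is generated by earlier cells, then $\frac12\sum_xE|P(X=x\mid\mathcal F)-P(X=x)|\le d\bar\alpha$. Induction on $N$ gives (TV).

Let $Z_i$ be the level of $Y_i$, and $V_S$ the level of $x_{S,m}$. Then $P(Z_i\ge\tau)=e^{-A_n(\tau)/b}$, and $Z_i$ has no atoms in $(0,\infty)$. For $\tau\in[t_n,T_n]$,

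$$
P(Z_i<\tau)\le2\tau/b,\qquad P^*(V_S\ge\tau)\le me^{-\tau/(4m)},\qquad P(V_S\ge\tau)\le me^{-\tau/(4m)}+2b\bar\alpha. \tag{4}
$$

For the second bound, choose $m$ disjoint groups of $\lfloor b/m\rfloor\ge b/(2m)$ cells in $S$. If $V_S\ge\tau$, some group has no point of level $<\tau$. The third bound follows from (TV).

Let $E_n=\{\min_iZ_i>t_n,\ \max_SV_S<T_n\}$. Apply a union bound under $P^*$, and then (TV) to all $K$ cells. By (D),
$$P(E_n^c)\le2kt_n+|\mathcal D|\,me^{-T_n/(4m)}+2K\bar\alpha\to0 .$$

We also record that

$$
u^2\le h\le u,\qquad e^{-\tau}\le w(\tau)\le\min\{1,me^{-\tau/(4m)}\}. \tag{5}
$$

The first pair follows from $K^{-1}\sum_iE^*W_i=u_n$, Jensen's inequality and $W_i\le\max_lk\pi_l\to1$. The second follows from $w(\tau)=\lim P^*(Z_i\ge\tau,V_S\ge\tau)$ for $i\in S$; this event occurs whenever $S$ has no point of level $<\tau$. Hence $I$ and $J$ are finite and positive definite.

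Define the random measures
$$\mathbb N_j=\frac1k\sum_ic_i^j\delta_{Z_i}\quad(j=1,2),\qquad \mathbb H=\operatorname{avg}_S\frac1b\sum_{i\in S}\delta_{Z_i\wedge V_S}.$$
On $E_n$ they are supported in $(t_n,T_n)$, and (2) becomes

$$
L_n(\theta)=\int\log\lambda_\theta(Q)\,d\mathbb N_1-\int\Lambda_\theta(Q)\,d\mathbb H. \tag{6}
$$

Directly from the definitions,

$$
R(\tau):=\mathbb H[\tau,\infty]=\frac1K\sum_iW_i(\tau)\mathbf 1\{Z_i\ge\tau\},\qquad W_i(Z_i+)\le c_i\le W_i(Z_i), \tag{7}
$$

the latter when $0<Z_i<\infty$. The function $W_i$ is nonincreasing and left-continuous, and does not involve cell $i$.

### 3.3 Laws of large numbers

**Lemma 6.** The following limits hold in probability.

(i) If $f$ is piecewise continuous and $|f|\le Cq^2$, then $\int f\,d\mathbb N_1\to\int fw\,d\tau$ and $\int f\,d\mathbb N_2\to\int fv\,d\tau$.

(ii) If $f_n\to f$ locally uniformly, $f$ is continuous, and $|f_n|\le C(1+\tau)^C$ on $[t_n,T_n]$, then $\int f_n\,d\mathbb H\to\int f\,d(-w)$.

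*Proof.* Fix $t>0$, $j\in\{1,2\}$, and either $U=[t,\infty]$ or $U=[t',t'')$ with $0<t'<t''<\infty$. Put $p_U=P(Z_1\in U)$. In the first case $p_U\to e^{-t/b_\infty}$. In the second, $bp_U\to\int_Ue^{-\tau/b_\infty}d\tau$. In both, $bp_U$ is bounded away from zero. Consider
$$X=\frac1{Kp_U}\sum_iW_i(t)^j\,\mathbf 1\{Z_i\in U\}.$$
Its mean under $P^*$ is $u_n(t)$ for $j=1$ and $h_n(t)$ for $j=2$.

Under $P^*$, resample cell $l$. This changes $X$ only if the old or new $Z_l$ is below a fixed constant, an event of probability $O(1/b)$. The change is at most
$$\frac C{Kp_U}\Big(1+\sum_{i\ne l}k\pi_{il}\mathbf 1\{Z_i\in U\}\Big).$$
This bound is independent of cell $l$. Since $k\pi_{il}\le2$ and $\sum_{i\ne l}k\pi_{il}\le2b$, its second moment is $O(k^{-2})$. The Efron–Stein inequality gives
$$\operatorname{Var}^*X\le CKb^{-1}k^{-2}=C/k.$$
Thus $X$ converges in probability to $u(t)$ or $h(t)$. By (TV) this also holds under (Mα), where $X$ depends only on the position of each $Z_i$ relative to $t,t',t''$.

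Taking $U=[t,\infty]$ gives $R(t)\to w(t)$. Taking $U=[t',t'')$, (7) gives $W_i(t'')\le c_i\le W_i(t')$ whenever $Z_i\in U$. Upper and lower Riemann sums now prove (i) and (ii) for integrands supported in a compact subinterval of $(0,\infty)$.

It remains to bound the two ends, working on $E_n$. Near zero, (4) and integration by parts give
$$E\int_{(t_n,\varepsilon)}q^2\,d\mathbb N_j\le Cb\,E[Z_1^{-2a};\,t_n<Z_1<\varepsilon]\le C\varepsilon^{1-2a}.$$
Also $\mathbb H[0,\varepsilon)\to1-w(\varepsilon)\le\varepsilon$.

Each of the three measures gives $[\tau,\infty]$ mass at most $2m\operatorname{avg}_S\mathbf 1\{V_S\ge\tau\}$. By (4), the expected integral of a polynomial over $[1/\varepsilon,T_n]$ is therefore at most a quantity that vanishes with $\varepsilon$, plus $Cb\bar\alpha T_n^C$. The last term tends to zero because $b\bar\alpha=o(1/k)$. ∎

### 3.4 The score

**Lemma 7.** $\sqrt k\,\partial_\theta L_n(\theta_0)\Rightarrow N(\Delta,J)$.

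*Proof.* By (3), (6) and Fubini's theorem, on $E_n$ the score equals $G_n-\int_0^{t_n}s$, where
$$G_n=\int_{(t_n,T_n]}s\,d\mathbb N_1-\int_{t_n}^{T_n}sR\,d\tau .$$
Since $\int_0^{t_n}|s|=O(t_n^{1-a})=o(k^{-1/2})$, it suffices to treat $\sqrt k\,G_n$.

*Step 1: independent cells.* Let $\mathcal F_\tau$ be generated by the points of level $\le\tau$ together with their cell labels. The event $\{Z_i>\tau\}$ is an atom of the part of $\mathcal F_\tau$ generated by cell $i$, and $Z_i$ has continuous cumulative hazard $A_n/b$. By independence of the cells,
$$M_i(\tau)=\mathbf 1\{t_n<Z_i\le\tau\}-\frac1b\int_{t_n}^\tau\mathbf 1\{Z_i\ge t\}\,dA_n(t)$$
is an $(\mathcal F_\tau)$-martingale on $[t_n,T_n]$. No two of these martingales jump together.

Each $W_i$ is predictable. Since it is independent of $Z_i$, (7) gives $c_i=W_i(Z_i)$ almost surely on $\{0<Z_i<\infty\}$. Therefore

$$
\sqrt k\,G_n=\frac1{\sqrt k}\sum_i\int_{t_n}^{T_n}sW_i\,dM_i+\int_{t_n}^{T_n}sR\,dB_n. \tag{8}
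$$

We use the martingale central limit theorem [EK, Theorem 7.1.4]. Martingales that start at zero, have jumps bounded by constants tending to zero, and have quadratic variations converging pointwise in probability to a continuous deterministic function converge to the Gaussian martingale with that covariance.

The first term in (8) is the terminal value of a martingale with jumps at most $Cq_n/\sqrt k\to0$. By Lemma 6(i), its quadratic variation at any $\tau\le\infty$ satisfies
$$\int_{(t_n,\tau\wedge T_n]}ss^\top d\mathbb N_2\to\int_0^\tau v\,ss^\top .$$
After mapping $[0,\infty]$ onto $[0,1]$, the theorem shows that this term converges to $N(0,J)$.

On $E_n$, the second term in (8) equals $\int D_n\,d\mathbb H$, where
$$D_n(\tau)=\int_{t_n}^\tau s\,dB_n=[sB_n]_{t_n}^\tau-\int_{t_n}^\tau B_ns' .$$
By (B), $|sB_n|\le C\tau q^2$ and $|B_ns'|\le Cq^2$. Hence $D_n\to D$ locally uniformly, with a polynomial bound. Lemma 6(ii) gives the limit $\Delta$.

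*Step 2: (Mα).* Put $N_S(\tau)=\#\{i\in S:Z_i<\tau\}$. In version C,
$$\mathbb N_1[0,\tau)=\operatorname{avg}_S\min\{N_S(\tau),m\},\qquad R(\tau)=\operatorname{avg}_S\,(1-N_S(\tau)/b)\mathbf 1\{N_S(\tau)<m\}.$$
Both have the form $X(\tau)=\operatorname{avg}_S\varphi(N_S(\tau))$, where $|\varphi|\le m$ and $\varphi$ is constant on $\{m,m+1,\dots\}$.

Couple the cells in any way with independent cells, and mark quantities computed from the latter by a star. On $E_n\cap E_n^*$, both $\mathbb N_1$ and $\mathbb N_1^*$ have mass $m$ in $(t_n,T_n)$. Integration by parts gives

$$
|G_n-G_n^*|\le\sum_X\int_{t_n}^{T_n}(|s|+|s'|)\,|X-X^*|\,d\tau, \tag{9}
$$

where the sum is over the two processes above.

Let $\psi_S$ be a bounded function of $N_S$ at one or two levels. Hoeffding's inequality for symmetric kernels [H, Theorem 5.1] states that
$$\operatorname{Cov}^*(\psi_S,\psi_{S'})\le b^{-1}|S\cap S'|\operatorname{Var}^*\psi_S.$$
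Moreover, $\operatorname{avg}_{S,S'}|S\cap S'|=\sum_i\pi_i^2\le2b/k$. Each pair $S,S'$ involves at most $2b$ cells. Expanding the square and applying (TV) to each pair yields

$$
kE(\operatorname{avg}_S\psi_S-E^*\psi_S)^2\le2\operatorname{Var}^*\psi_S+CK\bar\alpha. \tag{10}
$$

This holds for the original cells and for the independent ones. With the bounds used for (4), it gives
$$\sqrt k\,E|X(\tau)-X^*(\tau)|\le C\min\{\tau^{1/2},e^{-\tau/(8m)}\}+C(K\bar\alpha)^{1/2}.$$
The first term is integrable against $|s|+|s'|$ on $(0,\infty)$. By (1), $\int_{t_n}^{T_n}(|s|+|s'|)\le k^{a_0+o(1)}$, so the second contributes at most $k^{a_0-\omega/2+o(1)}\to0$. Thus, for every coupling, the part of (9) outside $[\varepsilon,1/\varepsilon]$, multiplied by $\sqrt k$, has arbitrarily small expectation when $\varepsilon$ is small and $n$ is large.

Now take a finite grid of mesh $\delta$ in $[\varepsilon,1/\varepsilon]$. By (TV), the coupling can be chosen so that, with probability tending to one, $X=X^*$ at all grid points. On this event, with $\tau'$ the grid point nearest to $\tau$,
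$$X(\tau)-X^*(\tau)=\{X(\tau)-X(\tau')\}-\{X^*(\tau)-X^*(\tau')\}.$$
Apply (10) to $\psi_S=\varphi(N_S(\tau))-\varphi(N_S(\tau'))$. Its variance under $P^*$ is at most $C|A_n(\tau)-A_n(\tau')|\le C\delta+o(1)$. On the coupling event, the remaining part of (9), multiplied by $\sqrt k$, therefore has expectation at most $C_\varepsilon\sqrt\delta+o(1)$.

Choosing first $\varepsilon$ and then $\delta$ small shows that the Prokhorov distance between the laws of $\sqrt kG_n$ and $\sqrt kG_n^*$ tends to zero. Step 1 finishes the proof. ∎

### 3.5 Conclusion

By (6), Lemmas 5 and 6, and (3),
$$\partial_\theta^2L_n(\theta_0)\to\int w\,\partial^2_\theta\log\lambda_\theta(Q)\,d\tau-\int\partial_\theta^2\Lambda_\theta(Q)\,d(-w)=-I$$
in probability. Since $k^{-\eta}q_n\to0$, Lemma 5 applies on $E_n$ throughout the ball $|\theta-\theta_0|\le k^{-\eta}$. There the Hessian differs from its value at $\theta_0$ by at most
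$$Ck^{-\eta}q_n\Big(\int q^2\,d\mathbb N_1+\int\tau q^2\,d\mathbb H\Big)=o_P(1).$$
So the Hessian is $-I+o_P(1)$ uniformly on the ball, which gives strict concavity.

The score at $\theta_0$ is $O_P(k^{-1/2})=o_P(k^{-\eta})$. Hence, with probability tending to one, $L_n<L_n(\theta_0)$ on the boundary, and the maximizer is interior. Taylor's formula gives
$$\sqrt k(\hat\theta-\theta_0)=I^{-1}\sqrt k\,\partial_\theta L_n(\theta_0)+o_P(1),$$
and Lemma 7 gives the limit law.

In the Fréchet model, (6) is concave in $(\alpha,\alpha\log\sigma)$. A strict local maximizer is therefore the unique global one.

Lemma 5 also gives $|\hat s_i-s(Z_i)|\le C|\hat\theta-\theta_0|\,q_n\,q(Z_i)=o_P(1)\,q(Z_i)$, uniformly over $i$ with $c_i>0$. Lemma 6(i) then gives $\hat I\to I$ and $\hat J\to J$. The $\chi^2$ limit follows under (L), and in general by passing to subsequences. ∎

## 4. Proofs of Theorems 2 and 3

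**Proof of Theorem 2(a).** The functions $u$ and $B$ do not involve the design, and the inequalities follow from (5).

For the disjoint design, $W_i\in\{0,k/\lfloor k\rfloor\}$, so $h=u$.

For the complete design, $E^*W_i=u_n$ and $k\pi_{il}=(b-1)/(K-1)\le1/k$. Resampling one cell changes $W_i(\tau)$ by at most $1/k$, and does so with probability $O(1/b)$. The Efron–Stein inequality gives $\operatorname{Var}^*W_i(\tau)=O(1/k)$, so $h=u^2$.

**Proof of (b).** Under $P^*$, the indicators $\mathbf 1\{Z_i<\tau\}$ are independent with success probability $1-e^{-A_n(\tau)/b}$, and $A_n(\tau)\to\tau$. This gives $u$.

In the sliding design, all but a fraction $O(1/k)$ of the cells lie in exactly $b$ blocks. For such a cell, $W_i(\tau)$ is $1+o(1)$ times the fraction of these blocks with fewer than $m$ successes in their other cells. It follows that $h(\tau)=E\overline W^2$ and $u(\tau)=E\overline W$, with $\overline W$ as follows.

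For finite $b_\infty$, $\overline W$ is the same fraction with success probability $1-e^{-\tau/b_\infty}$. For $b_\infty=\infty$, Poisson approximation for each pair of blocks gives
$$\overline W=\int_0^1\mathbf 1\{\Pi(x-1,x)<m\}\,dx,$$
where $\Pi$ is a Poisson process of rate $\tau$ on $\mathbb R$. Neither law depends on the series.

Let $b_\infty>m$. With positive probability there are no successes in any of the blocks, and then $\overline W=1$. With positive probability there are none to the left and $m$ close to the right, and then $0<\overline W<1$. Hence $u^2<h<u$ for all $\tau>0$. Linear independence of the components of $s$ gives the strict matrix inequalities.

Finally, let $b_\infty=\infty$. Then $w\uparrow1$ as $m\to\infty$. By (1) and $\gamma_0>-1/2$, $\int_0^\infty(x^\top s)^2=\infty$ for each unit vector $x$. Monotone convergence and compactness of the unit sphere give $I^{-1}\to0$.

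**Proof of (c).** By (b), the matrices may be identified on any admissible example. Take i.i.d. Pareto data with $\ell=1$, $g=0$ and $b=r=\lceil\sqrt n\rceil$. Then (2) differs from the likelihood of [BH] only by the $1/b$ term. On $E_n$, Lemma 5 bounds the gradient and Hessian of that term by $CT_n^C/b=o(k^{-1/2})$ throughout the ball. By Section 3.5 the two estimators have the same limit law.

To evaluate $\Sigma_*$, note that $w=(1+\tau)e^{-\tau}$. Put $y=\log\tau+\gamma_E-1/2$, where $\gamma_E$ is Euler's constant. Differentiating the gamma integral gives
$$\int w=2,\qquad\int wy=0,\qquad\int wy^2=\frac{\pi^2}3-\frac12,$$
$$\int w^2=\frac54,\qquad\int w^2y=\frac{1-5\log2}4,\qquad\int w^2y^2=\frac{5\pi^2}{24}-\frac5{16}-\frac{\log2}2+\frac{5\log^22}4 .$$
Since $s^\top=((y+3/2-\gamma_E)/\alpha_0,\ \alpha_0)$, these determine $\Sigma_*$. For example, its first entry is $\alpha_0^2\int w^2y^2/(\int wy^2)^2\approx0.2567\,\alpha_0^2$.

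For the bias, insert $B$ from (11) below and use
$$\int w\,d(\tau^{1+\kappa})=\Gamma(3+\kappa),$$
$$\int w\,(1+\log\tau)\,d(\tau^{1+\kappa})=\Gamma(3+\kappa)+\Gamma'(3+\kappa)-\Gamma(2+\kappa)-\Gamma(1+\kappa).$$
The result is $\Delta=(\mathsf B_1-\mathsf B_3-\mathsf B_4,\ -\alpha_0\mathsf B_2)^\top$, where $\mathsf B$ is the bias vector of [BH, Theorem 5.2] with $\lambda_1=0$. This is the asymptotic mean of their score. ∎

**Proof of Theorem 3.** Let $\Phi(\tau)=\int_0^\tau\phi$. Under $P_{n,0}$, the levels $z_1,\dots,z_n$ of the observations are independent exponentials with mean $r$, and
$$\log\frac{dP_{n,\phi}}{dP_{n,0}}=\sum_{t=1}^n\big\{\log(1+k^{-1/2}\phi(z_t))-k^{-1/2}\Phi(z_t)/r\big\}.$$
The variables $\phi(z_t)-\Phi(z_t)/r$ are bounded and centered, with variance $(\int\phi^2+o(1))/r$. Also $k^{-1}\sum_t\phi(z_t)^2\to\int\phi^2$ in probability. Taylor expansion and Lindeberg's theorem show that the log-likelihood ratio is
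$$\mathsf Z_n(\phi)-\tfrac12\int\phi^2+o_P(1),\qquad \mathsf Z_n(\phi)\Rightarrow N\Big(0,\int\phi^2\Big),$$
with $\mathsf Z_n$ linear in $\phi$. Thus the experiments are locally asymptotically normal, indexed by a dense subspace of $L^2(0,\infty)$.

The convolution theorem [VW, Theorem 3.11.2] says that, in such experiments, the limit law of any regular estimator of $\phi\mapsto\int f\phi$, with $f\in L^2$, has the factor $N(0,\int ff^\top)$. Take $f=I^{-1}ws$. Then $\int ff^\top=\Sigma_*$. ∎

## 5. Proof of Proposition 4

**(a)** For fixed $b$, strong mixing implies
$$P\Big(\max_{t\le b\ell}\xi_t\le y_\ell\Big)-P\Big(\max_{t\le\ell}\xi_t\le y_\ell\Big)^b\to0\qquad(\ell\to\infty)$$
for any thresholds $y_\ell$ [LLR, Lemmas 3.3.1–3.3.2]. So the function $A_n$, which depends only on $(b,\ell)$, converges to the identity as $\ell\to\infty$. By monotonicity the convergence is locally uniform.

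For $j=\lceil k\rceil$, choose $\ell_0(k)\ge j$ so that, for all $\ell\ge\ell_0(k)$ and $b\le j$,
$$\sup_{j^{-2}\le\tau\le j}|A_n(\tau)/\tau-1|\le1/j,\qquad\alpha_{\rm mix}(\lfloor\sqrt\ell\rfloor)\le j^{-4}.$$
Then (B) holds with $B=0$, and (Mα) holds with $\omega=1$.

**(b)** Condition (Mβ) is trivial, and $A_n(\tau)=-r\log F(\mu_n+\sigma_nQ(\tau))$ for every $b$.

*Fréchet model.* Put $\mathsf L(x)=-x^{\alpha_0}\log F(x)$. The hypotheses are that, for some $\kappa\ge0$ and a function $\mathsf A\to0$ of constant sign,
$$\frac{\mathsf L(ty)/\mathsf L(t)-1}{\mathsf A(t)}\to\int_1^yx^{-\alpha_0\kappa-1}dx\qquad(t\to\infty),$$
$$\sqrt k\,\mathsf A(\sigma_n)\to\lambda_2,\qquad\sqrt k\,\{-r\log F(\sigma_n)-1\}\to\lambda_3 .$$
Regular variation of $|\mathsf A|$ and of the normalizing constants gives $k\le r^C$. Hence $\sigma_nT_n^{-1/\alpha_0}\to\infty$.

By Drees' inequality [HF, Theorem B.2.18], the first convergence is locally uniform and, for each $\delta>0$ and all large $t$ and $ty$,
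$$|\mathsf L(ty)/\mathsf L(t)-1|\le C|\mathsf A(t)|\,(y^\delta+y^{-\alpha_0\kappa-\delta}).$$
Since $A_n(\tau)=\tau\{-r\log F(\sigma_n)\}\,\mathsf L(\sigma_n\tau^{-1/\alpha_0})/\mathsf L(\sigma_n)$, condition (B) follows with

$$
B(\tau)=\lambda_3\tau-\frac{\lambda_2}{\alpha_0}\,\frac{\tau^{1+\kappa}-\tau}{\kappa}, \tag{11}
$$

interpreted by continuity at $\kappa=0$.

*GEV model.* Put $\mathsf V=(-1/\log F)^{\leftarrow}$. The hypotheses are that $\sqrt k\,\mathsf A(r)$ converges and that, for some $\kappa\ge0$, $\mathsf a>0$ and $\mathsf A\to0$ of constant sign,
$$\frac1{\mathsf A(t)}\Big\{\frac{\mathsf V(ty)-\mathsf V(t)}{\mathsf a(t)}-\frac{y^{\gamma_0}-1}{\gamma_0}\Big\}\to\int_1^yx^{\gamma_0-1}\int_1^xz^{-\kappa-1}\,dz\,dx .$$
Again $k\le r^C$, so $r/T_n\to\infty$.

Choose the versions of $\mathsf a,\mathsf A$ in [HF, Theorem B.3.10]. By that theorem, the left side then converges locally uniformly to a continuous limit and is $O(1+y^{\gamma_0+\delta}+y^{\gamma_0-\kappa-\delta})$ for each $\delta>0$ and all large $t$ and $ty$. Set $\mu_n=\mathsf V(r)$, $\sigma_n=\mathsf a(r)$, and
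$$Q_n(\tau)=\frac{\mathsf V(r/\tau)-\mu_n}{\sigma_n},\qquad e_n(\tau)=\tau^{\gamma_0}\{Q_n(\tau)-Q(\tau)\}.$$
Then $\sqrt k\,e_n$ converges locally uniformly to a continuous function $e_\infty$. For any $a\in(a_0,1/2)$ and large $p$, it is $O(q)$ on $[t_n/2,2T_n]$.

The level of $Q_n(\tau)$ is
$$\tau(1+\gamma_0e_n)^{-1/\gamma_0}=\tau\{1-e_n+O(e_n^2)\}.$$
By continuity of $F$, $A_n$ maps this level to $\tau$.

For $t\in[t_n,T_n]$, put $\tau_\pm=t\{1\pm C'k^{-1/2}q(t)\}$ with $C'$ large. The levels of $Q_n(\tau_-)$ and $Q_n(\tau_+)$ enclose $t$, so $\tau_-\le A_n(t)\le\tau_+$. This is the bound in (B). The same argument with $\tau_\pm=t\{1+k^{-1/2}(e_\infty(t)\pm\varepsilon)\}$ gives $B_n(t)\to te_\infty(t)$ locally uniformly.

**(c)** Condition (Mβ) holds by 1-dependence. By [BH, proof of Example 4.12], the unstandardized cell maximum has distribution function
$$(1-x^{-\alpha_0})^\ell\,\{1-(1-\rho(0))x^{-\alpha_0}\},\qquad x\ge1.$$
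With $\sigma_n=r^{1/\alpha_0}$,
$$A_n(\tau)=-r\log(1-\tau/r)-b\log\{1-(1-\rho(0))\tau/r\}.$$
Since $T_n/r\to0$, Taylor expansion gives (B). In the first case $B(\tau)=\lambda_1\{\tau^2/2+b(1-\rho(0))\tau\}$, and in the second $B=0$. ∎
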